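\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Rainbow Hamiltonian Cycles in Systems of Tough Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_n$ be graphs with a common vertex set of size $n$. Joos and Kim proved that if every $G_i$ satisfies Dirac's condition, then some Hamiltonian cycle takes exactly one edge from each $G_i$. We show that such a rainbow Hamiltonian cycle exists without any assumption of density, randomness or expansion: for large $n$ it is enough that every $G_i$ is $(\log n)^{50}$-tough. This is the rainbow form of Chv\'atal's toughness conjecture up to a polylogarithmic factor. The main tool is a colour absorber of almost linear capacity, which exists in every system of graphs with small independence number. Under a slightly stronger assumption we also show that, for every $\ell\ge n/\log n$, any $\ell$ of the graphs have a rainbow cycle of length $\ell$.
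\end{abstract}

\noindent{\bf Keywords:} toughness; rainbow Hamiltonian cycle; graph system; colour absorber

\section{Introduction}

Let $G_1,\dots,G_n$ be graphs with a common vertex set $V$ of size $n$, and regard the edges of $G_i$ as having colour $i$. A subgraph is \emph{rainbow} if its edges have distinct colours, so a rainbow Hamiltonian cycle uses every colour exactly once. Aharoni (see \cite{mantel}) conjectured that such a cycle exists when $\delta(G_i)\ge n/2$ for all $i$. Cheng, Wang and Zhao \cite{CWZ} proved this asymptotically, and Joos and Kim \cite{JK} proved it exactly.

These papers raised a general question: which sufficient conditions for Hamiltonicity remain sufficient in graph systems? Positive answers are known for Ore's condition \cite{ore}, for many Dirac-type conditions \cite{BMPS,GHMPS}, and for several models of random graphs \cite{AC,CMM,FHM}. As far as we know, the existing results all use density or randomness. Hamiltonicity of each $G_i$ is not enough, as one sees from $n-1$ copies of a Hamiltonian cycle together with one Hamiltonian cycle edge-disjoint from it.

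A graph $H$ is \emph{$t$-tough} if, for every set $S$ of vertices, $H-S$ has at most $\max\{1,|S|/t\}$ components. Every Hamiltonian graph is $1$-tough, and Chv\'atal \cite{Chvatal} conjectured in 1973 that some constant toughness forces a Hamiltonian cycle. The constant has to be at least $9/4$ \cite{BBV}, and a proof of the conjecture was given in the very recent preprint \cite{tough}. Since toughness is necessary for Hamiltonicity up to the value of the constant, the following is a particularly strong form of the question above.

\begin{conjecture}\label{conj}
There is a constant $t_0$ such that any $n\ge3$ graphs which have a common vertex set of size $n$ and are all $t_0$-tough have a rainbow Hamiltonian cycle.
\end{conjecture}

We prove Conjecture \ref{conj} up to a polylogarithmic factor in the toughness, with no spare colours. Logarithms are to base $2$.

\begin{theorem}\label{main}
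There is an integer $n_0$ such that the following holds for $n>n_0$. If $G_1,\dots,G_n$ are $(\log n)^{50}$-tough graphs with a common vertex set of size $n$, then there is a rainbow Hamiltonian cycle.
\end{theorem}

The graphs in Theorem \ref{main} may have polylogarithmic degree and almost linear diameter, and they need not be related to each other in any way. For example, a non-complete claw-free graph has toughness equal to half of its connectivity \cite{MS}. So the theorem applies to any $n$ claw-free graphs of connectivity at least $2(\log n)^{50}$. These include highly connected line graphs, and powers of cycles taken in $n$ arbitrary cyclic orders.

We also find long cycles with any prescribed set of colours.

\begin{theorem}\label{long}
Let $n$ be sufficiently large, and let $G_1,\dots,G_n$ be $(\log n)^{60}$-tough graphs with a common vertex set of size $n$. Then for every $C\subseteq[n]$ with $|C|\ge n/\log n$ there is a rainbow cycle whose set of colours is exactly $C$.
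\end{theorem}

We have not optimised the exponents. Our method does not reach constant toughness, so we leave Conjecture \ref{conj} open. The proofs do not use the theorem of \cite{tough}.

The proof of Theorem \ref{main} uses colour absorption, which was introduced for dense systems by Montgomery, M\"uyesser and Pehova \cite{MMP}. There, one finds edges that are available in a positive proportion of the colours. In a sparse system such edges need not exist, and the main new step is to replace them by small gadgets that can take any one of several unrelated colours. These gadgets are built from paths of length two whose edges have the same colour. Short odd cycles, which are plentiful in tough graphs, show that the neighbours of a typical vertex in different colours can be joined by chains of such paths. We then arrange the gadgets along a template of Montgomery \cite{Mont}.

With the absorber in place we find a rainbow $2$-factor and merge its cycles by means of switches that do not change the set of colours. Our switches are relatives of the comparators in \cite{DMMPS,HMMP}, and merging the cycles of a $2$-factor through a connected system of switches also appears in \cite{tough}. Other borrowed ideas are credited where they are used.

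\section{Preliminaries and Notation}

Throughout, $n$ is sufficiently large and $L=\lfloor\log n\rfloor$. We work in the edge-coloured multigraph formed by the disjoint union of the sets $E(G_c)$, $c\in[n]$, and two parallel edges count as a cycle. A \emph{$p$-random} set contains each vertex independently with probability $p$. We use Chernoff's bound \cite{JLR} in the form $\mathbb P(|X-\mathbb EX|\ge \mathbb EX/2)\le 2e^{-\mathbb EX/12}$ for binomial $X$. We use Tutte's theorem in the following form: a graph $H$ of even order has a perfect matching if $H-S$ has at most $|S|+1$ components for every $S$. We need four further results.

\begin{theorem}[Enomoto, Jackson, Katerinis and Saito \cite{EJKS}]\label{factor}
If $t$ is even and $n>t$, then every $t$-tough graph on $n$ vertices has a $t$-regular spanning subgraph.
\end{theorem}

In such a graph every independent set $I$ satisfies
\begin{equation}\label{indep}
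|N(I)|\ge t|I|,\qquad\text{and hence}\qquad |I|\le n/t.
\end{equation}
For $|I|=1$ this follows from Theorem \ref{factor}, and for $|I|\ge2$ it follows by deleting $N(I)$.

\begin{theorem}[Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{ABCHS}]\label{drisko}
Any $3k-2$ matchings of size $k$ in a graph have a rainbow matching of size $k$.
\end{theorem}

\begin{theorem}[Haxell \cite{Haxell}]\label{haxell}
Let $T$ be a set of vertices of a hypergraph in which every edge has exactly one vertex in $T$ and at most $r$ vertices outside $T$. Suppose that for every non-empty $I\subseteq T$ and every set $\Phi$ of at most $2r|I|$ vertices outside $T$, some edge meets $I$ and avoids $\Phi$. Then there is a matching that covers $T$.
\end{theorem}

\begin{theorem}[Montgomery \cite{Mont}]\label{template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\cup Z$, where $|X|=3m$, $|Y|=|Z|=2m$ and $Y\cap Z=\emptyset$, such that for every $Z'\subseteq Z$ of size $m$ there is a perfect matching between $X$ and $Y\cup Z'$.
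\end{theorem}

The next lemma collects two standard facts.

\begin{lemma}\label{short}
Let $H$ be a loopless multigraph on $v$ vertices, where $1\le v\le n$.
\begin{enumerate}[(i)]
\item If $H$ has at least $2v$ edges, then it has a cycle of length at most $3L$.
\item If $H$ has no odd cycle of length at most $3L$, then it has an independent set of size at least $v/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), $H$ has a subgraph of minimum degree at least $3$. Without a short cycle, a ball of radius $L+1$ in this subgraph would be a tree with more than $2^{L+1}>n$ vertices.

In (ii), let $B_0\subseteq B_1\subseteq\cdots$ be the balls around some vertex, and take $j\le L$ with $|B_{j+1}|\le2|B_j|$. The graph on $B_j$ is bipartite, so it has an independent set of size at least $|B_{j+1}|/4$. Keep this set, delete $B_{j+1}$ and repeat.
\end{proof}

Given a transition matrix $M$, the \emph{lazy walk} has transition matrix $Q=(\mathrm{Id}+M)/2$. We write $\|\cdot\|$ for total variation distance. The following entropy argument is well known for random walks; see for example \cite{BDKY}.

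\begin{lemma}\label{walk}
Let $M$ be a transition matrix on at most $n$ states with stationary distribution $\pi$. There is an integer $0\le\tau<L^5$ such that the pseudometric $d(u,v)=\|Q^\tau(u,\cdot)-Q^\tau(v,\cdot)\|$ satisfies
$$\sum_{u,v}\pi(u)M(u,v)\,d(u,v)\le 2/L^2.$$
\end{lemma}
\begin{proof}
Let $h_j$ be the $\pi$-average over $u$ of the entropy of $Q^j(u,\cdot)$, measured with natural logarithms. Then $0\le h_j\le\ln n\le L$, so $h_{\tau+1}-h_\tau\le L^{-4}$ for some $\tau<L^5$. Since $Q^{\tau+1}(u,\cdot)=\sum_vQ(u,v)Q^\tau(v,\cdot)$ and $\pi$ is stationary,
$$h_{\tau+1}-h_\tau=\sum_{u,v}\pi(u)Q(u,v)\,D_{\rm KL}\big(Q^\tau(v,\cdot)\,\big\|\,Q^{\tau+1}(u,\cdot)\big).$$
Put $g(u,v)=\|Q^\tau(v,\cdot)-Q^{\tau+1}(u,\cdot)\|$. Pinsker's and Jensen's inequalities give
$$\frac12\sum_{u,v}\pi(u)M(u,v)\big(g(u,u)+g(u,v)\big)=\sum_{u,v}\pi(u)Q(u,v)g(u,v)\le L^{-2}.$$
The lemma follows because $d(u,v)\le g(u,u)+g(u,v)$.
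\end{proof}

Our first use of toughness is to join up an even set of vertices, in a pairing that we do not control. The doubling of vertices in the proof goes back to Gallai.

\begin{proposition}\label{pair}
Let $R$ and $T$ be disjoint vertex sets with $|T|$ even. Let $C$ be a set of at least $3(|R|+|T|)$ colours such that $G_c[R\cup T]$ is $1$-tough for each $c\in C$. Then there are $|T|/2$ vertex-disjoint paths with ends in $T$ and interiors in $R$ whose union is rainbow with colours in $C$.
\end{proposition}
\begin{proof}
Form $H_c$ from $G_c[R\cup T]$ by replacing each vertex of $R$ by two adjacent twins. For $S\subseteq V(H_c)$, let $S_0$ consist of the vertices of $R\cup T$ all of whose copies are in $S$. Then $H_c-S$ has the same number of components as $G_c[R\cup T]-S_0$, which is at most $\max\{1,|S|\}$. So each $H_c$ has a perfect matching, and by Theorem \ref{drisko} there is a rainbow perfect matching of their common vertex set.

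Discard the edges between twins and identify the twins again. In the resulting rainbow multigraph the vertices of $T$ have degree $1$ and those of $R$ have degree $0$ or $2$. Its components that meet $T$ are the required paths.
\end{proof}

\section{Proof of Theorem \ref{long}}

In this section we show that random sets inherit toughness in a strong sense, and we deduce Theorem \ref{long} from Theorem \ref{main}. Call a vertex set $R$ a \emph{$k$-reservoir} of a graph $H$ if
\begin{enumerate}[(R1)]
\item every independent set $I$ of $H$ has at least $k|I|$ neighbours in $R$, and
\item $H[U]$ is $k$-tough for every $U\supseteq R$.
\end{enumerate}
Any superset of a $k$-reservoir is again a $k$-reservoir. Christoph, Hunter and Sudakov \cite{CHS} showed that random induced subgraphs of tough graphs are tough. We need the following variant, which we prove by sprinkling in rounds, as is done for connectivity in \cite{CGGHK}.

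\begin{lemma}\label{sample}
Let $k\ge1$ and $0<p\le1$, and let $t$ be even with $kL^4/p^2\le t<n$. If $H$ is a $t$-tough graph on $V$, then a $p$-random set is a $k$-reservoir of $H$ with probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
Put $q=p/(3L)$, so that $qt\ge q^2t\ge kL^2/9$. Let $R_0,\dots,R_{2L}$ be independent $q$-random sets. Their union $R$ can be coupled inside a $p$-random set, so it suffices to consider $R$.

Let $F$ be a $t$-regular spanning subgraph of $H$. There are at most $n^i$ independent sets of size $i$. By \eqref{indep} and Chernoff's bound, the following two statements hold with probability at least $1-n^{-3}$:
\begin{enumerate}[(a)]
\item every independent set $I$ has at least $qt|I|/2$ neighbours in $R_0$;
\item every vertex has at least $qt/2$ neighbours in $R_0$ in the graph $F$.
\end{enumerate}
Fix such an $R_0$. Then (R1) follows from (a).

For $S\subseteq V$, let $S^+$ consist of $S$ and all vertices outside $R_0$ that have no neighbour in $R_0\setminus S$. By (b), each vertex of $S^+\setminus S$ sends at least $qt/2$ edges of $F$ to $S$. Hence $|S^+|\le3|S|/q$. For $v\notin S^+$, put $f(v)=v$ if $v\in R_0$, and otherwise let $f(v)$ be a neighbour of $v$ in $R_0\setminus S$. Let $\mathcal P_j$ be the partition of $R_0\setminus S$ given by the components of $H[R_0\cup\dots\cup R_j]-S$.

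\begin{claim}\label{halve}
With probability at least $1-n^{-3}$, for all $S$ and all $j<2L$ we have
$$|\mathcal P_{j+1}|<\max\{2,\ |\mathcal P_j|/2,\ |S|/(2k)\}.$$
\end{claim}
\begin{proof}
Fix $j$ and condition on $R_0,\dots,R_j$. Fix $S$, and let $\mathcal P$ be a coarsening of $\mathcal P_j$ with $a\ge\max\{2,|\mathcal P_j|/2,|S|/(2k)\}$ parts. Call an edge $uv$ of $H-S^+$ \emph{crossing} if $f(u)$ and $f(v)$ lie in different parts of $\mathcal P$. No crossing edge lies inside $R_0$.

Take a maximal family of crossing edges $e$ for which the sets $e\setminus R_0$ are pairwise disjoint, and let $W$ be the union of these sets. The graph $H-S^+-W$ contains $R_0\setminus S$ and has no crossing edge, so it has at least $a$ components. Therefore
$$|W|\ge ta-|S^+|\ge ta-6ka/q\ge ta/2,$$
and the family has at least $ta/4$ members.

If $\mathcal P_{j+1}=\mathcal P$, then none of the sets $e\setminus R_0$ is contained in $R_{j+1}$. This has probability at most $e^{-q^2ta/4}\le e^{-kL^2a/36}$. For a given $a$ there are at most $(n+1)^{2ka}$ choices of $S$, and for each of them at most $n^{2a}$ choices of $\mathcal P$. A union bound over these choices, $a$ and $j$ proves the claim.
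\end{proof}

Assume the conclusion of Claim \ref{halve}. Since $|\mathcal P_0|\le n<2^{2L}$, we get $|\mathcal P_{2L}|\le\max\{1,|S|/(2k)\}$ for every $S$.

Now let $U\supseteq R$ and $S\subseteq U$. At most $\max\{1,|S|/(2k)\}$ components of $H[U]-S$ meet $R_0$. Choose one vertex from each of the other components. This gives an independent set $I$ with $N(I)\cap R_0\subseteq S$, so $|I|\le|S|/(2k)$ by (a). Thus $H[U]-S$ has at most one component if $|S|<2k$, and at most $|S|/k$ components otherwise. This proves (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Apply Lemma \ref{sample} to each $G_c$ with $k=(\log n)^{50}$, $p=1/(2\log n)$ and $t=2L^{57}$. With positive probability a $p$-random set has at most $n/\log n$ vertices and is a $k$-reservoir of every $G_c$. Extend it to a set $U$ of size $|C|$. The graphs $G_c[U]$ with $c\in C$ are $(\log|U|)^{50}$-tough, and Theorem \ref{main} gives the cycle.
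\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $G_1,\dots,G_n$ are as in Theorem \ref{main}, and $t$ is the largest even integer not exceeding $L^{50}$. For each colour $c$ we fix a $t$-regular spanning subgraph $F_c$ of $G_c$, and we put $m=\lfloor n/(2L^{21})\rfloor$.

The proof rests on two lemmas. The first is the absorbing lemma. Its proof uses toughness only through the fact that each $G_c$ has independence number at most $n/t$.

\begin{lemma}\label{absorb}
Let $A\subseteq V$ with $|A|\ge n/(2L^7)$. There are a set $V_0\subseteq A$ and disjoint sets of colours $C_0$ and $Z$, with $|Z|=2m$, such that for every $Z'\subseteq Z$ of size $m$ there is a rainbow perfect matching of $V_0$ whose set of colours is exactly $C_0\cup Z'$.
\end{lemma}

A \emph{switch} consists of a set of vertices, a set of colours, four distinct vertices called \emph{terminals}, and two \emph{states}. Each state is a rainbow union of two vertex-disjoint paths. It covers exactly the vertices of the switch, uses exactly its colours, and has the terminals as its four ends. The two states must pair up the terminals differently.

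\begin{lemma}\label{switch}
Let $T\subseteq X\subseteq V$, and let $C$ be a set of at least $n/2$ colours. Suppose that, in every $F_c$, each vertex has at most $2t/L^7$ neighbours in $T$ and at most $t/10$ neighbours in $X$. Then there are switches $S_v$, $v\in T$, with pairwise disjoint vertex sets and pairwise disjoint colour sets, such that each $S_v$ has at most $4L^6$ vertices, has its colours in $C$, meets $X$ only in $v$, and has $v$ as a terminal.
\end{lemma}

We first show how these lemmas give the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Choose disjoint sets $A,P,R_1,\dots,R_{L+2}$ by placing each vertex independently in $A$ with probability $L^{-7}$, in $P$ with probability $L^{-22}$, and in each $R_i$ with probability $L^{-2}$. If $|P|$ is odd, move one vertex from $A$ to $P$. Let $X$ be the union of all these sets. By Lemma \ref{sample} and Chernoff's bound we may assume that:
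\begin{itemize}
\item $P$ and all the $R_i$ are $3$-reservoirs of every $G_c$;
\item $n/(2L^7)\le|A|\le2n/L^7$, $|P|\le2n/L^{22}$ and $|R_i|\le2n/L^2$;
\item in every $F_c$, each vertex has at most $2t/L^7$ neighbours in $A\cup P$ and at most $t/10$ neighbours in $X$.
\end{itemize}

\medskip\noindent\emph{Step 1: the absorber and the switches.}
Lemma \ref{absorb} gives $V_0\subseteq A$, $C_0$ and $Z$, where $|V_0|$ is even and $|C_0|=|V_0|/2-m$. Put $T=V_0\cup P$, so $|T|$ is even. Lemma \ref{switch} gives switches $S_v$, $v\in T$, whose colours lie outside $C_0\cup Z$. Call the three terminals of $S_v$ other than $v$ \emph{free}.

\medskip\noindent\emph{Step 2: connecting the switches.}
We join free terminals by paths in rounds, and a terminal stops being free once it is used. A \emph{cluster} is a maximal set of switches connected by the paths chosen so far. Initially each switch is a cluster.

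In round $i$, choose one free terminal from each cluster, omitting one cluster if their number is odd. Join the chosen terminals in pairs through $R_i$ by Proposition \ref{pair}, using new colours outside $C_0\cup Z$. This is possible by (R2), since only $o(n)$ colours are used in Steps 1 and 2. A cluster of $j$ switches contains $j-1$ connecting paths, so it has $j+2$ free terminals and the process can continue.

After at most $L+1$ rounds there is a single cluster. It has $|T|+2$ free terminals, and we join these in pairs through $R_{L+2}$ in the same way.

The switches and connecting paths form the \emph{frame}. Let $V_1$ be its vertex set and let $W=V\setminus V_1$, so $|W|=n-o(n)$. For any choice of states the frame is rainbow, with the same set of colours. The vertices of $T$ have degree $1$ in it and its other vertices have degree $2$, so it uses $|V_1|-|T|/2$ colours. Hence the set $C_1$ of colours that are neither in the frame nor in $C_0\cup Z$ has size
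$$|C_1|=n-\Big(|V_1|-\frac{|T|}2\Big)-\Big(\frac{|V_0|}2-m\Big)-2m=|W|-\Big(m-\frac{|P|}2\Big).$$

\medskip\noindent\emph{Step 3: covering $W$.}
Start with the partition of $W$ into one-vertex paths. While there are more than $n/t$ paths, \eqref{indep} shows that every colour has an edge joining ends of two different paths. Since $m-|P|/2>n/t$, we can use each colour of $C_1$ once in this way. This leaves $m-|P|/2$ paths.

Continue to join paths with unused colours of $Z$ for as long as possible, and suppose that $b$ paths remain. Put $u=|P|/2+b$. We have used $m-u$ colours of $Z$, so the set $Z_1$ of unused ones has size $m+u$. No colour of $Z_1$ has an edge between ends of different paths. Therefore $b\le n/t$, and so $u\le m/2$.

\medskip\noindent\emph{Step 4: attaching the paths to $P$.}
Give each of the $b$ paths two \emph{slots}, one at each end; a one-vertex path has both slots at its vertex. For $c\in Z_1$, form $H_c$ from $G_c[P]$ by adding the $2b$ slots as new vertices. Join each slot to the neighbours in $P$, in colour $c$, of the corresponding end.

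Let $S\subseteq V(H_c)$. By (R2), at most $\max\{1,|S|/3\}$ components of $H_c-S$ meet $P$. The other components are single slots, say $j$ of them. They belong to at least $j/2$ different paths, and one such slot from each of these paths gives an independent set of $G_c$ whose neighbours in $P$ all lie in $S$. By (R1), $j\le2|S|/3$. So $H_c-S$ has at most $|S|+1$ components, and $H_c$ has a perfect matching, which has size $u$.

As $|Z_1|\ge3u$, Theorem \ref{drisko} gives a rainbow perfect matching on $P$ and the slots, with colours in $Z_1$. Add the corresponding edges. Exactly $m$ colours of $Z$ are now unused. Add the perfect matching of $V_0$ that uses these colours and $C_0$.

\medskip\noindent\emph{Step 5: merging the cycles.}
For every choice of states we now have a rainbow $2$-factor, and each of its cycles meets a switch. Choose the states so that the number of cycles is as small as possible.

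If the two paths of some switch lay on different cycles, then changing its state would merge these two cycles and leave the others unchanged. So each switch lies on a single cycle. Two switches joined by a connecting path lie on the same cycle, and all the switches form one cluster. Hence the $2$-factor is a rainbow Hamiltonian cycle.
\end{proof}

It remains to prove the two lemmas. We begin with the absorbing lemma, for which we need some notation.

A \emph{cherry} is a path $uxv$ whose two edges have the same colour. Its \emph{centre} is $x$ and its \emph{ends} are $u$ and $v$. Take a tree, whose vertices we call \emph{nodes}, and replace each edge $uv$ by a cherry with ends $u$ and $v$. If the cherries have distinct colours and distinct centres, and no centre is a node, we call the result a \emph{cherry tree}. If the tree is a path from $u$ to $v$, we call it a \emph{wire} from $u$ to $v$. Cherry trees have the following property.
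\begin{quote}
$(*)$\quad For every node $z$, the vertices other than $z$ have a rainbow perfect matching that uses exactly the colours of the cherry tree.
\end{quote}
Indeed, match each centre to the end of its cherry that is further from $z$.

\begin{proof}[Proof of Lemma \ref{absorb}]
Put $N=|A|$, $K=L^{28}$ and $\eta=L^{-6}$.

\begin{claim}\label{odd}
For each colour $c$ there are families $\mathcal O_{c,1},\dots,\mathcal O_{c,K}$ of odd cycles in $G_c[A]$, all of length at most $3L$, with the following properties. Each family consists of vertex-disjoint cycles and covers all but at most $\eta N$ vertices of $A$. No two vertices lie on a common cycle in two different families.
\end{claim}
\begin{proof}
Build the families one after another, greedily. Say that two vertices conflict if they lie on a common cycle of an earlier family. Each vertex conflicts with fewer than $3LK$ others. If more than $\eta N$ vertices are not covered by the current family, then they include a conflict-free set of size at least $\eta N/(3LK)>4n/t$. By \eqref{indep} and Lemma \ref{short}(ii), this set contains a short odd cycle of $G_c$, which we add to the family.
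\end{proof}

Let $\sigma_{c,i}$ be the permutation of $A$ that moves each vertex one step along its cycle of $\mathcal O_{c,i}$, in a fixed direction, and fixes the uncovered vertices. A triple $(c,i,x)\in[n]\times[K]\times A$ with $\sigma_{c,i}(x)\ne x$ determines a cherry of colour $c$ with centre $x$ and ends $\sigma_{c,i}^{-1}(x)$ and $\sigma_{c,i}(x)$. We call such a triple \emph{proper} and identify it with its cherry. For fixed $c$ and $x$, these cherries have pairwise disjoint pairs of ends, by Claim \ref{odd}.

Let $\Phi$ be a set of at most $\eta N$ vertices and colours. Call two distinct vertices $u,v$ \emph{$\Phi$-linked} if the following holds. For every set $B$ of at most $L^7$ vertices and colours with $u,v\notin B$, there is a wire in $A$ from $u$ to $v$ that has at most $3L$ cherries and avoids $\Phi\cup B$. The next proof adapts the blocking-set argument of Bodwin and Patel \cite{BP}.

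\begin{claim}\label{linked}
At most $5\eta\, nKN$ proper triples have ends that are not $\Phi$-linked.
\end{claim}
\begin{proof}
At most $4\eta\,nKN$ proper triples have a vertex or their colour in $\Phi$. Call a proper triple \emph{bad} if it avoids $\Phi$ and its ends are not $\Phi$-linked. Suppose that there are at least $\eta\,nKN$ bad triples. For each bad triple $e$, fix a set $B_e$ witnessing that its ends are not $\Phi$-linked.

Put $q=1/(2L^{14})$ and $q'=1/(20L^7)$. Independently, make each vertex of $A$ red with probability $q$, blue with probability $q'$, and neither otherwise. Give each blue vertex an independent uniformly random label from $[n]$. Say that a bad triple $e=(c,i,x)$ is \emph{selected} if its ends are red, $x$ is blue with label $c$, and
\begin{enumerate}[(i)]
\item no other proper triple $(c,i',x)$ has two red ends;
\item no other vertex has label $c$;
\item no vertex of $B_e\setminus\{x\}$ is red or blue, and no colour of $B_e\setminus\{c\}$ occurs as a label.
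\end{enumerate}

The ends are red and $x$ is blue with label $c$ with probability $q^2q'/n$. Given this, (i) fails with probability at most $Kq^2=1/4$. Any other given vertex is red or blue with probability at most $2q'$, and a given colour is the label of some other vertex with probability at most $Nq'/n\le q'$. So (ii) or (iii) fails with probability at most $2q'(L^7+1)\le1/4$. The expected number of selected triples is therefore at least
$$\eta\,nKN\cdot\frac{q^2q'}{2n}=\frac{N}{160L^{13}}>2qN.$$
Hence in some outcome there are more than twice as many selected triples as red vertices.

View the selected triples as edges of a multigraph on the red vertices. By Lemma \ref{short}(i) it has a cycle of length at most $3L$. Let $e$ be an edge of this cycle. By (i) and (ii), the cherries on the cycle have distinct centres and distinct colours. Their centres are blue and their ends are red. So the cycle without $e$ is a wire between the ends of $e$. It avoids $\Phi$, and it avoids the centre and the colour of $e$. By (iii) it avoids the rest of $B_e$ as well. This contradicts the choice of $B_e$.
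\end{proof}

Consider the Markov chain on $A$ that moves from $u$ to $\sigma_{c,i}^2(u)$, where $(c,i)$ is uniform in $[n]\times[K]$. The uniform distribution is stationary. Let $\tau$ and $d$ be given by Lemma \ref{walk} for this chain; they do not depend on $\Phi$.

Write $\sigma=\sigma_{c,i}$, and let $O$ be a cycle of $\mathcal O_{c,i}$. Since $O$ has odd length, $\sigma^2$ permutes its vertices cyclically. By the triangle inequality, every $x\in O$ satisfies
$$d(x,\sigma(x))\le\sum_{w\in O}d(w,\sigma^2(w)).$$
It follows that the average of $d(x,\sigma_{c,i}(x))$ over all triples $(c,i,x)$ is at most $3L\cdot2/L^2=6/L$. Call a colour $c$ \emph{good} if the average over $i$ and $x$ is at most $12/L$. At least $n/2$ colours are good.

\begin{claim}\label{gadget}
Let $c_1,\dots,c_r$ be good colours, where $1\le r\le100$. Let $\Phi$ be a set of at most $\eta N$ vertices and colours that contains $c_1,\dots,c_r$. Then there are a set $U\subseteq A$ and a set $D$ of colours, both disjoint from $\Phi$ and with $|U|+|D|\le L^7$, such that for each $j\in[r]$ there is a rainbow perfect matching of $U$ with colour set $D\cup\{c_j\}$.
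\end{claim}
\begin{proof}
Choose $x\in A$ and $i_1,\dots,i_r\in[K]$ uniformly and independently, and put $u_j=\sigma_{c_j,i_j}(x)$. Let $z$ have distribution $Q^\tau(x,\cdot)$. Run a lazy walk of length $\tau$ from each $u_j$, coupled with $z$ so that, given $x$ and $u_j$, it ends at $z$ with probability $1-d(x,u_j)$. For each $j$ we bound the probabilities of four events.
\begin{itemize}
\item We have $u_j=x$, $x\in\Phi$ or $u_j\in\Phi$. This has probability at most $3\eta$.
\item The walk from $u_j$ does not end at $z$. As $c_j$ is good, this has probability at most $12/L$.
\item The walk moves to $x$ from another vertex. By Claim \ref{odd}, each step does so with probability at most $1/K$, so this has probability at most $L^5/K$.
\item The walk moves between two distinct vertices that are not $\Phi$-linked. The vertex $u_j$ is uniform in $A$, so at every time the position $w$ of the walk is uniform. Hence the triple $(c,i,\sigma_{c,i}(w))$ used in a non-lazy step is uniform. By Claim \ref{linked}, this event has probability at most $5\eta L^5$.
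\end{itemize}
All four bounds are $o(1)$, so in some outcome none of these events occurs for any $j$.

The union of the walks then contains a tree with at most $100L^5$ edges that contains $u_1,\dots,u_r$, avoids $x$ and $\Phi$, and has only $\Phi$-linked pairs as edges. Replace its edges one at a time by wires in $A$ with at most $3L$ cherries. Each wire is chosen to avoid $\Phi$, the vertex $x$, and all vertices and colours of the tree and of the earlier wires other than its own two ends. This is possible because we use at most $300L^6$ cherries, and so fewer than $L^7$ vertices and colours in total.

We obtain a cherry tree that has $u_1,\dots,u_r$ among its nodes. Let $D$ be its set of colours, and let $U$ be its vertex set together with $x$. The edge $xu_j$ in colour $c_j$, together with the matching given by $(*)$ for the node $u_j$, is the required matching.
\end{proof}

To finish, take the bipartite graph of Theorem \ref{template}, and identify $Y\cup Z$ with a set of $4m$ good colours. For each of the $3m$ vertices $a$ in the other class, in turn, apply Claim \ref{gadget} to the neighbours of $a$ to obtain $U_a$ and $D_a$. In each application let $\Phi$ consist of $Y\cup Z$ and all the sets found earlier. This is allowed because $4m+3mL^7\le\eta N$.

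Put $V_0=\bigcup_aU_a$ and $C_0=Y\cup\bigcup_aD_a$. Given $Z'\subseteq Z$ of size $m$, Theorem \ref{template} assigns the colours of $Y\cup Z'$ bijectively to the vertices $a$, each receiving one of its neighbours. The union of the corresponding perfect matchings of the sets $U_a$ has colour set $C_0\cup Z'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{switch}]
Put $s=4L^6$. Counting the edges of $F_c$ at $T$ gives $|T|\le2n/L^7$. We apply Theorem \ref{haxell} with $r=2s$, regarding a switch as the union of its vertex set and its colour set. So let $I\subseteq T$ be non-empty, and let $\Phi$ be a set of at most $4s|I|$ colours and vertices outside $T$. It suffices to find one switch $S_v$ as in the lemma that has $v\in I$ and avoids $\Phi$.

Put $C'=C\setminus\Phi$ and $V'=V\setminus(X\cup\Phi)$. Since $|\Phi|\le32n/L$, we have $|C'|\ge n/4$. The \emph{weight} of a pair $xy$ is the number of colours $c\in C'$ with $xy\in E(F_c)$, and the pair is \emph{heavy} if its weight is at least $s$. The total weight at each vertex is $\Delta=t|C'|$. At each vertex, the pairs that are not heavy have total weight at most $sn\le\Delta/10$. The pairs going to $X$ have total weight at most $\Delta/10$, and those going to $T$ have total weight at most $2\Delta/L^7$.

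For $j\ge1$, let $B_j$ be the set of vertices of $V'$ that can be reached from $I$ by a path of at most $j$ heavy pairs with all vertices but the first in $V'$.

\begin{claim}\label{dense}
There is a bipartite graph $H$ with $V(H)\subseteq B_{L+2}$ and minimum degree at least $t/40$ such that all its edges are heavy, the vertices $x$ of one class have distinct colours $c(x)\in C'$, and every edge of $H$ at such a vertex $x$ belongs to $F_{c(x)}$.
\end{claim}
\begin{proof}
The total weight between $I$ and the vertices of $\Phi$ is at most $2\Delta|\Phi|/L^7\le\Delta|I|/10$. So the heavy pairs between $I$ and $V'$ have total weight at least $0.7\Delta|I|$. Each vertex receives at most $2\Delta/L^7$ of this, so
$$|B_1|\ge L^7|I|/3\ge20|\Phi|.$$
Choose $j\le L+1$ with $|B_{j+1}|\le2|B_j|$, and put $\Omega=B_{j+1}$.

At most $10|\Phi|\le|B_j|/2$ vertices send weight more than $\Delta/10$ to $\Phi$. Every other vertex of $B_j$ sends weight at least $0.7\Delta$ along heavy pairs into $V'$, and hence into $\Omega$. So the ordered heavy pairs inside $\Omega$ have total weight at least $0.35\Delta|B_j|\ge\Delta|\Omega|/6$.

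Choose a uniformly random set $\Omega'\subseteq\Omega$ of size $\lfloor|\Omega|/4\rfloor\le|C'|$, and a uniformly random injection $x\mapsto c(x)$ from $\Omega'$ to $C'$. Keep the heavy pairs $xy$ with $x\in\Omega'$, $y\in\Omega\setminus\Omega'$ and $xy\in E(F_{c(x)})$. The expected number of pairs kept is at least
$$\frac15\cdot\frac34\cdot\frac{\Delta|\Omega|}{6|C'|}=\frac{t|\Omega|}{40}.$$
Take an outcome with at least this many, and pass to a subgraph of minimum degree at least $t/40$.
\end{proof}

Apply Lemma \ref{walk} to the simple random walk on $H$. The average of $d$ over the edges of $H$ is at most $2/L^2$, so at least half of the edges $xy$ satisfy $d(x,y)\le4/L^2$. By Lemma \ref{short}(i), these edges contain a cycle $O$ of length at most $3L$. Its length is even, and any two of its vertices $x,y$ satisfy $d(x,y)\le12/L$.

Take a shortest path of heavy pairs from $I$ to $O$ with all vertices but the first in $V'$. It has at most $L+2$ edges. Let $v\in I$ be its first vertex and $b_1$ its last, and write
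$$O=a_1a_2\cdots a_k\,b_k\cdots b_2b_1a_1,\qquad k\ge2.$$

For $i=2,\dots,k-1$ in turn, we find a path in $H$ from $a_i$ to $b_{i+1}$, called a \emph{link}. It will have at most $2L^5$ edges, and its interior will avoid all vertices chosen so far. There are at most $s$ such vertices at every stage. Couple lazy walks of length $\tau$ from $a_i$ and from $b_{i+1}$ so that they end at the same vertex with probability at least $1-12/L$. Each walk visits a chosen vertex other than $a_i$ and $b_{i+1}$ with probability at most $40sL^5/t=o(1)$. So in some outcome the walks meet and avoid these vertices, and their union contains the link.

The cycle $O$ has two perfect matchings. Adding the links to the one that contains $a_1b_1$ gives the two paths
$$b_1a_1\qquad\text{and}\qquad b_2b_3\sim a_2a_3\sim b_4b_5\sim a_4a_5\cdots a_k,$$
where $\sim$ denotes a link. Adding them to the other one gives the two paths
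$$b_1b_2\qquad\text{and}\qquad a_1a_2\sim b_3b_4\sim a_3a_4\cdots a_k.$$
In each case the second path finishes with the edge $b_ka_k$ or $a_{k-1}a_k$, according to the parity of $k$, and the two paths cover $O$ and all the links. Attach the path from $v$ to $b_1$ in both cases. We get two pairs of paths on the same set of at most $s$ vertices, with ends $v,a_1,b_2,a_k$ paired in two different ways.

Finally we choose the colours. Each edge of $O$ has exactly one end $x$ in the coloured class of $H$, and we give it the colour $c(x)$. The two perfect matchings of $O$ are then rainbow and use the same colours. All the remaining edges are common to both states and are heavy, so we can greedily give them further distinct colours from $C'$. The result is the required switch $S_v$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCHS} R. Aharoni, E. Berger, M. Chudnovsky, D. Howard and P. Seymour, Large rainbow matchings in general graphs, \emph{European J. Combin.} 79 (2019), 222--227.
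\bibitem{mantel} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v{S}\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020).
\bibitem{AC} M. Anastos and D. Chakraborti, Robust Hamiltonicity in families of Dirac graphs, arXiv:2309.12607.
\bibitem{BBV} D. Bauer, H. J. Broersma and H. J. Veldman, Not every 2-tough graph is Hamiltonian, \emph{Discrete Appl. Math.} 99 (2000), 317--321.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, Disorder, entropy and harmonic functions, \emph{Ann. Probab.} 43 (2015), 2332--2373.
\bibitem{BP} G. Bodwin and S. Patel, A trivial yet optimal solution to vertex fault tolerant spanners, \emph{Proc. PODC} (2019), 541--543.
\bibitem{BMPS} C. Bowtell, P. Morris, Y. Pehova and K. Staden, Universality for transversal Hamilton cycles, arXiv:2310.04138.
\bibitem{CGGHK} K. Censor-Hillel, M. Ghaffari, G. Giakkoupis, B. Haeupler and F. Kuhn, Tight bounds on vertex connectivity under sampling, \emph{ACM Trans. Algorithms} 13 (2017).
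\bibitem{CWZ} Y. Cheng, G. Wang and Y. Zhao, Rainbow pancyclicity in graph systems, \emph{Electron. J. Combin.} 28 (2021).
\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.
\bibitem{CMM} M. Christoph, A. Martinsson and A. Milojevi\'c, Universality for transversal Hamilton cycles in random graphs, arXiv:2505.05385.
\bibitem{Chvatal} V. Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} 5 (1973), 215--228.
\bibitem{DMMPS} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.
\bibitem{EJKS} H. Enomoto, B. Jackson, P. Katerinis and A. Saito, Toughness and the existence of $k$-factors, \emph{J. Graph Theory} 9 (1985), 87--95.
\bibitem{FHM} A. Ferber, J. Han and D. Mao, Dirac-type problem of rainbow matchings and Hamilton cycles in random graphs, arXiv:2211.05477.
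\bibitem{GHMPS} P. Gupta, F. Hamann, A. M\"uyesser, O. Parczyk and A. Sgueglia, A general approach to transversal versions of Dirac-type theorems, arXiv:2209.09289.
\bibitem{Haxell} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995), 245--248.
\bibitem{HMMP} J. Hyde, N. Morrison, A. M\"uyesser and M. Pavez-Sign\'e, Spanning trees in pseudorandom graphs via sorting networks, arXiv:2311.03185.
\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.
\bibitem{MS} M. M. Matthews and D. P. Sumner, Hamiltonian results in $K_{1,3}$-free graphs, \emph{J. Graph Theory} 8 (1984), 139--146.
\bibitem{Mont} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.
\bibitem{MMP} R. Montgomery, A. M\"uyesser and Y. Pehova, Transversal factors and spanning trees, \emph{Adv. Comb.} (2022).
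\bibitem{tough} \emph{A proof of Chv\'atal's toughness conjecture and cycles of consecutive lengths}, preprint, arXiv:2612.22466.
\bibitem{ore} \emph{A rainbow version of Ore's theorem}, preprint, arXiv:2612.34874.
\end{thebibliography}

\end{document}
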